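# Sharp running transition and infinite-time memory in a quantum non-Markov atomic Josephson junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langevin simulations of a head-to-tail Bose-Josephson junction indicate a non-ergodic transition into a running state. That evidence stops at the first phonon recurrence, and quantum simulations show only a crossover. We prove that the transition exists in the full quantum momentum-coupled Caldeira-Leggett model. When the phonon bandwidth is small compared with the initial phase velocity, the transition becomes sharp at $v_{\rm c}=2\sqrt{N+1}\,\Omega$ for every damping parameter, where $N$ is the number of bath modes and $\Omega$ is the Josephson plasma frequency. Above $v_{\rm c}$, the running state outlives every inverse power of the small parameter, even when $N$ grows polynomially. At fixed $N$ it lasts forever: the infinite-time phase velocity equals the initial one to relative accuracy $1/(N+1)$, whereas below $v_{\rm c}$ it is smaller than any power. This gives a zero-frequency double pole in the response to a finite impulse.

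---

Whether a macroscopic quantum variable can remember its initial state while coupled to an environment is a basic question about dissipation. For a Josephson phase, the equilibrium side of this question is organized by the Schmid-Bulgadaev (SB) transition [1]. Two Bose gases joined head to tail supply their own environment, because the phonons of each tube couple to the population imbalance [2,3]. The resulting intrinsically momentum-coupled Caldeira-Leggett (ICL) model has the SB ground-state phase diagram [4].

Recently, Furutani reported that this junction fails to relax when its initial phase velocity exceeds a threshold [5]. The phase then runs, and its response function develops a double pole at zero frequency. These conclusions come from numerical solutions of a Langevin equation with a classical phase, restricted to times before the phonon recurrence. A spin-chain simulation in the same work found the transition rounded into a crossover. In the two-mode junction without a bath, the related self-trapped state [6] is known to break down after a finite time under exact quantum evolution [7].

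This leaves three questions. Does the quantum ICL model have a sharp transition? Where is it? Does the running state survive the return of the emitted phonons?

In this Letter, we answer these questions in the strongly non-Markov regime. We use the unitary dynamics of the junction and all bath modes, with no expansion in the Josephson energy or in the damping parameter. Complete proofs are in the Supplemental Material.

*Microscopic model and initial state.—* With $\hbar=k_{\rm B}=1$, the ICL Hamiltonian is [4,5]

$$
\hat H_{\rm ICL}=E_C\hat N^2-E_J\cos\hat\phi+\sum_{n=1}^N\omega_n\hat b_n^\dagger\hat b_n-\hat N\sum_{n=1}^N\kappa_n(\hat b_n+\hat b_n^\dagger). \tag{1}
$$

Here $[\hat\phi,\hat N]=i$, $\omega_n=nW/N$, and $\kappa_n^2=E_C\omega_n/(N+1)$. As in the Langevin description, the phase ranges over the real line. The plasma frequency, damping parameter, and recurrence time of Ref. [5] are

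$$
\Omega^2=\frac{2E_CE_J}{N+1},\qquad \alpha=\frac{2(N+1)\omega_1}{E_C},\qquad t_{\rm rec}=\frac{2\pi}{\omega_1}.
$$

The phase velocity is $\hat v=2E_C\hat N-\sum_n\kappa_n(\hat b_n+\hat b_n^\dagger)$.

Eliminating the bath from the Heisenberg equations gives the generalized Langevin equation. Its noise is linear in the initial values of $\hat b_n-\kappa_n\hat N/\omega_n$ and their adjoints. The initial data of the Langevin simulations, namely zero phase, velocity $v_0>0$, and zero mean noise, therefore correspond to

$$
\langle\hat N\rangle=n_0\equiv\frac{(N+1)v_0}{2E_C},\qquad \langle\hat b_n\rangle=\frac{\kappa_nn_0}{\omega_n}. \tag{2}
$$

We start from the packet $\exp(in_0\phi-v_0\phi^2/4E_C)$ times a thermal bath state displaced according to Eq. (2). Any temperature $0\le T\le v_0/N$ is allowed. The spin-chain simulation of Ref. [5] used an undisplaced bath, which is a different preparation.

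*Exact quantum dynamics and running phase transition.—* Define

$$
\epsilon=\frac{W}{v_0},\qquad v_{\rm c}=\sqrt{8E_CE_J}=2\sqrt{N+1}\,\Omega, \tag{3}
$$

and write $\|X\|_\psi=\langle X^\dagger X\rangle^{1/2}$ for the root-mean-square value in the initial state. Throughout, $v_{\rm c}/v_0$ lies in a fixed compact subset of $[0,1)$ or of $(1,\infty)$. Constants may depend on this set.

**Theorem 1.** *Fix $\alpha>0$ and an integer $k\ge1$. There are constants $C,\epsilon_0>0$ such that the following holds for all $\epsilon\le\epsilon_0$ and $1\le N\le\epsilon^{-k}$.*

*(a) If $v_0<v_{\rm c}$, then for all $t\ge0$*

$$
{\rm Prob}\big(|\hat\phi(t)|>\pi\big)\le C\,(1+t/t_{\rm rec})^2\,\epsilon\ln(N+1). \tag{4}
$$

*(b) If $v_0>v_{\rm c}$, then for $0\le v_0t\le\epsilon^{-k}$*

$$
{\rm Prob}\Big(\hat v(t)<\tfrac12\sqrt{v_0^2-v_{\rm c}^2}\Big)\le C\epsilon^k,\qquad
\|\hat N(t)-n_0\|_\psi\le\frac{n_0}{N+1}, \tag{5}
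$$

$$
\|\hat\phi(t)-v_0t\|_\psi\le\frac{v_0t}{N+1}+C\,\frac{v_0t_{\rm rec}}{\sqrt N}. \tag{6}
$$

Consider the continuum limit $N\to\infty$ at fixed $W/\Omega$, $\alpha$, and $v_0/v_{\rm c}$. It differs from the Markov limit, where the bandwidth diverges, and it has $\epsilon\propto N^{-1/2}$. Below $v_{\rm c}$, the probability of finding the phase outside its initial well is $O(N^{-1/2}\ln N)$ through any fixed number of recurrences. Above $v_{\rm c}$, the phase runs through more recurrences than any power of $N$. The quantum crossover thus sharpens into a transition whose limiting position does not depend on $\alpha$.

For $N=100$ and $W=\Omega$, Eq. (3) gives $20.1\,\Omega$, while Ref. [5] found $18.4\,\Omega$ at $\alpha=10$. A heuristic estimate accounts for the size of this difference. Before the recurrence, the bath tilts the well of a localized phase by about $v_0W/\pi E_C$ per radian. Lowering the barrier accordingly moves the threshold to roughly $v_{\rm c}-2W=18.1\,\Omega$. We do not prove this correction and do not use it below.

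*Infinite-time memory and zero-mode double pole.—* A long lifetime does not by itself exclude eventual relaxation. For a fixed number of modes we can remove the time restriction.

**Theorem 2.** *Fix $\alpha$, $k$, and $N$. For sufficiently small $\epsilon$, the limit $\bar v=\lim_{t\to\infty}\langle\hat\phi(t)\rangle/t$ exists, and the following bounds hold for all $t\ge0$.*

*(a) If $v_0<v_{\rm c}$, then $\|\hat\phi(t)\|_\psi\le C+\epsilon^kv_0t$. Hence $|\bar v|\le\epsilon^kv_0$.*

*(b) If $v_0>v_{\rm c}$, then Eq. (6) holds. Hence $|\bar v-v_0|\le v_0/(N+1)$.*

Here $t\to\infty$ is taken first. As $\epsilon\to0$, the order parameter $\bar v/v_0$ jumps at $v_{\rm c}$ from zero to at least $N/(N+1)$. The mirror image of the initial state has the same energy distribution and the opposite $\bar v$, so the two never relax to a common state.

The bounds are uniform as $v_{\rm c}/v_0\to0$. Consequently, *every* Hamiltonian (1) with finite $N$ runs forever once $v_0$ is large enough. This holds on both sides of the SB line $\alpha=1$ and at any fixed temperature.

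For two initial velocities $v_0<v_0'$, consider the finite-impulse response

$$
G(t)=\frac{\langle\hat\phi(t)\rangle_{v_0'}-\langle\hat\phi(t)\rangle_{v_0}}{v_0'-v_0}.
$$

By Theorem 2, $G(t)/t$ converges to a number $Z$. Therefore $\tilde G(\omega)=\int_0^\infty G(t)e^{-i\omega t}dt$ satisfies $-\omega^2\tilde G(\omega)\to Z$ as $\omega\to0$ along the negative imaginary axis. If both velocities exceed $v_{\rm c}$,

$$
|Z-1|\le\frac{v_0'+v_0}{(N+1)(v_0'-v_0)}. \tag{7}
$$

If both lie below $v_{\rm c}$, then $|Z|\le\epsilon^k(v_0'+v_0)/(v_0'-v_0)$. In this sense the double pole seen in Ref. [5] is present throughout the quantum running phase, with a weight that approaches one for many modes.

*Stability against the backreaction of the bath.—* The mechanism can be read from the leading order of the proof. In units where $v_0=1$, the Hamiltonian is $H=e+a+B$ up to a constant. Here $e$ is the energy of a pendulum, $a$ is the bath coordinate coupled to the imbalance, and $B\ge0$ is a bath energy that starts at zero. The pendulum starts at $e=1/2$, which is above its separatrix exactly when $v_0>v_{\rm c}$.

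A rotating pendulum with action $j(e)$ has the adiabatic invariant $j(e)+a$. Subtracting it from $H$ removes the only term of indefinite sign, leaving

$$
e-j(e)+B\simeq\text{const}. \tag{8}
$$

The mean velocity $1/j'(e)$ is below one for $e<1/2$, so $e-j(e)$ increases toward the separatrix. Since $B$ cannot become negative, the pendulum cannot drop below its initial energy, however the phonons refocus.

We extend Eq. (8) to an operator that is conserved to all orders, uniformly in $N$. All-order adiabatic invariants go back to Kruskal [8]. They have been used as Lyapunov functions in classical mechanics [9], and quantum versions appear in Ref. [10]. For infinite times we use the Bloch representation of the asymptotic velocity due to Asch and Knauf [11], and we control its convergence with the band-curvature sum rule [12]. Averaging over a parameter to control near-degeneracies is also the idea behind Ref. [13].

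In summary, the non-ergodic running transition is a property of the full quantum ICL dynamics. Its limiting threshold is the pendulum separatrix familiar from self-trapping, and the finite phonon bandwidth protects the running state.

The results are asymptotic. We have not evaluated their constants, resolved the crossover window, or derived the winding number of Ref. [5]. Theorem 2 also relies on the extended phase, which averages over the offset of $\hat N$. It makes no claim for a compact phase at one exactly symmetric offset, so it is consistent with Ref. [7]. The precise lifetime for growing $N$ remains open.

---

# Supplemental Material

## I. Scaling and operator bounds

We measure time in units of $1/v_0$ and energy in units of $v_0^2/2E_C$. Put

$$
h=\frac{2E_C}{v_0}=\frac{4(N+1)}{\alpha N}\epsilon,\qquad \sigma=\frac{v_{\rm c}^2}{4v_0^2},\qquad \nu_n=\frac{\epsilon n}{N},
$$

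$$
p=h(\hat N-n_0),\qquad x_n+iy_n=\sqrt{2h\nu_n}\,\big(\hat b_n-\kappa_nn_0/\omega_n\big).
$$

Then $[\phi,p]=ih$, $[x_n,y_n]=ih\nu_n$, and $4/\alpha\le h/\epsilon\le8/\alpha$. The state evolves as $\psi_t=e^{-iHt/h}\psi$ where, up to a constant,

$$
H=p+\tfrac12p^2-pa+H_B+V(\phi)=e-\tfrac12+a+B. \tag{S1}
$$

The quantities in this expression are

$$
V=\sigma(1-\cos\phi),\qquad H_B=\tfrac12\sum_n(x_n^2+y_n^2-h\nu_n),\qquad a=\frac{\sum_nx_n}{\sqrt{N+1}},
$$

$$
u=1+p-a=\dot\phi,\qquad e=\tfrac12u^2+V,\qquad B=H_B-\tfrac12a^2.
$$

For $T>0$, $\psi$ denotes a purification, and all operators act trivially on the auxiliary factor. Constants are independent of $\epsilon$ and $N$ unless $N$ is declared fixed. All choices below can be made locally uniformly in $\sigma\ne1/4$, which gives uniformity on compact sets.

*Bath bounds.* A real linear combination $Y=\sum_n(\xi_nx_n+\xi_n'y_n)$ can be written as $(A+A^\dagger)/\sqrt2$, with $A$ a combination of annihilation operators. From $Y^2\le2A^\dagger A+[A,A^\dagger]$ and the Cauchy-Schwarz inequality,

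$$
Y^2\le(|\xi|^2+|\xi'|^2)(2H_B+h\epsilon),\qquad\text{hence}\qquad B\ge\frac{a^2}{2N}-h\epsilon. \tag{S2}
$$

Repeating the estimate bounds a product of $r$ such operators relative to $(H_B+h\epsilon)^{r/2}$.

Define $a_0=a$ and $\epsilon a_{l+1}=(i/h)[H_B,a_l]$. Since $\nu_n\le\epsilon$, every $a_l$ has a coefficient vector of length at most one. Moreover $[a_l,a_{l'}]=ih\epsilon\theta_{ll'}$ with $|\theta_{ll'}|\le1$. Any fixed polynomial of degree at most two in $p$ and the $a_l$ is therefore bounded relative to

$$
K=1+\tfrac12p^2+H_B,
$$

uniformly in $N$. The same is true of $H$, and completing the square in the $x_n$ shows that $H$ and $K$ have the same domain.

Equation (S2) also gives $|pa|\le\sqrt{N/(N+1)}\,(K-1)+h\epsilon$. Combining this with $p\ge-p^2/[8(N+1)]-2(N+1)$ yields

$$
K\le4(N+1)(H+CN). \tag{S3}
$$

*Weyl calculus.* Let $S$ be the class of smooth functions of $\phi,p,a_0,\dots,a_d$, for some fixed $d$, that are uniformly bounded together with each of their derivatives. Let ${\rm Op}(f)$ denote Weyl quantization. We use the following standard facts [14]:

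- For $f\in S$, ${\rm Op}(f)$ is uniformly bounded.
- For $f,g\in S$, ${\rm Op}(f){\rm Op}(g)={\rm Op}(f\star g)$, and the Moyal expansion of $f\star g$ truncated before order $h^r$ has remainder in $h^rS$.
- If $f\in S$ and $f\ge0$, then ${\rm Op}(f)\ge-Ch$ (the sharp Gårding inequality).
- A commutator with a quadratic operator is given exactly by the Poisson bracket.

The operators $a_0,\dots,a_d$ involve at most $d+1$ collective oscillators, with bounded coefficients. The constants in these facts are therefore independent of $N$.

**Lemma 1.** *Let $X=H$, or let $X=\frac12p^2+H_B+{\rm Op}(f)$ with $f\in S$ and $f(0)=O(\epsilon)$. Then $\|X^r\psi\|=O(\epsilon^{r/2})$ for every $r$.*

*Proof.* In physical units, the thermal energy of one mode exceeds $E$ with probability at most $e^{-E/T}$. Since $NT\le v_0$, this gives $\|H_B^r\psi\|=O(h^r)$. The packet is Gaussian with $\langle\phi^2\rangle=\langle p^2\rangle=h/2$. Thus

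$$
\|w_1\cdots w_r\psi\|=O(\epsilon^{r/2})\quad\text{for}\quad w_i\in\{\phi,p,a_l,H_B,\sqrt\epsilon\}. \tag{S4}
$$

By Taylor's formula, $X$ is a finite sum of terms ${\rm Op}(g)w$ and ${\rm Op}(g)ww'$ with $g\in S$. In $X^r$, move all factors $w$ to the right. Each commutator that removes a factor $w$ supplies a factor $h$, so Eq. (S4) proves the claim. ∎

## II. Quantum adiabatic invariant

We treat two cases together, labeled by a number $c$.

- *Rotation* ($\sigma<1/4$, $c=1$). Let $D$ be the set of $(\phi,p,a)$ with $u>0$ and $e>2\sigma$, where $\phi$ is taken modulo $2\pi$. Functions on $D$ are extended periodically.
- *Libration* ($\sigma>1/4$, $c=0$). Let $D$ be the set with $|\phi|<\pi$ and $0<e<2\sigma$.

In both cases $D$ contains the origin, where $e=1/2$. Let $j(e)=(2\pi)^{-1}\oint u\,d\phi$ and

$$
I_0=j(e)-j(\tfrac12)+ca.
$$

Consider formal power series in $\epsilon$, at fixed $h/\epsilon$, whose coefficients are smooth on $D$ and polynomial in finitely many of $a_1,a_2,\dots$. On these series define

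$$
[f,g]_\star=\frac ih(f\star g-g\star f)=\{f,g\}+O(\epsilon),\qquad \{f,g\}=\partial_pf\,\partial_\phi g-\partial_\phi f\,\partial_pg.
$$

We adjoin $H_B$ through $[H_B,g]_\star=\epsilon\sum_la_{l+1}\partial_{a_l}g$. This is a derivation of the star product because $\theta_{l+1,l'}+\theta_{l,l'+1}=0$. The $a_l$ are treated as independent variables. Identities between symbols remain valid on substituting any linear relations among them at finite $N$.

**Lemma 2.** *There is a real formal series $I=I_0+\epsilon I_1+\cdots$ with $[H,I]_\star=0$. Each $I_r$ depends on $N$ only polynomially through the bounded numbers $h/\epsilon$ and $\theta_{ll'}$.*

*Proof.* We first deform the pendulum to a linear system. For $0\le s\le1$, replace $V$ by $sV(\phi)$ for rotation and by $s^{-2}V(s\phi)$ for libration. Let $j_s(\phi,u)$ be the resulting action. Its range is $(4\sqrt{s\sigma}/\pi,\infty)$ or $(0,8\sqrt\sigma/\pi s^2)$, respectively, and so contains the range of $j_1$. Let $D_s$ be the set where $j_s$ lies in the range of $j_1$. At $s=0$,

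$$
j_0=u\quad\text{(rotation)},\qquad j_0=\frac{u^2+\sigma\phi^2}{2\sqrt\sigma}\quad\text{(libration)}.
$$

The area associated with an orbit of given action is independent of $s$. Hence $\partial_sj_s$ has zero mean on each orbit, and $\{g_s,j_s\}=\partial_sj_s$ has a smooth solution $g_s(\phi,u)$. Consider

$$
\partial_sf=[g_s,f]_\star. \tag{S5}
$$

At each order in $\epsilon$, this is a transport equation with a source determined by lower orders. Its characteristics preserve $j_s$ and all $a_l$, so they stay in $D_s$ for $0\le s\le1$. Equation (S5) is therefore uniquely solvable in either direction. By the Jacobi identity, its solution map preserves brackets.

At order zero, $j_s$ and $a$ solve Eq. (S5). Transporting $H$ from $s=1$ to $s=0$ thus gives

$$
H'=H_B+\mathcal E(j_0)+a-\tfrac12a^2-\tfrac12+O(\epsilon),
$$

where $\mathcal E$ is the inverse function of $j(e)$ and $\mathcal E'>0$.

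Next we average. The function $J=j_0+ca$ is a polynomial of degree at most two, so $[J,\cdot]_\star$ generates an exact flow of period $2\pi$. For rotation, this flow translates $\phi$. For libration, it rotates $(\sqrt\sigma\phi,u)$, with $\dot a_l=\epsilon\theta_{0l}\dot\phi$ and $\dot H_B=\epsilon a_1\dot\phi$, which are also periodic. Let $\mathcal R=\mathcal R_0+O(\epsilon)$ be the average over this flow. It is a projection, $[J,\mathcal Rf]_\star=0$, and $(1-\mathcal R)H'=O(\epsilon)$.

Suppose $(1-\mathcal R)H'=\epsilon^r\Delta+O(\epsilon^{r+1})$ with $r\ge1$. Applying $\mathcal R$ gives $\mathcal R_0\Delta=0$. We can therefore solve $\mathcal E'(j_0)\{j_0,g\}=\Delta$ by integrating along the orbits. The automorphism $\exp(\epsilon^r[g,\cdot]_\star)$ changes $H'$ by $-\epsilon^r\Delta+O(\epsilon^{r+1})$, which raises $r$ by one.

Iteration produces a Hamiltonian that commutes with $J$ to all orders. Apply the inverse automorphisms to $J$, transport the result back to $s=1$, and subtract $j(1/2)$. This gives $I$. The number $N$ enters each step only through the constants in the bracket. ∎

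## III. Confinement of the quantum state

In the libration case, $N$ is fixed throughout this section.

*A conserved Lyapunov series.* For a constant $M>0$, the series $L=H-cI+M\,I\star I$ satisfies $[H,L]_\star=0$. By Eq. (S1),

$$
L=B_c+\lambda+O(\epsilon),\qquad B_c=B-(1-c)\frac{a^2}{2N},
$$

$$
\lambda=e-\tfrac12-c\big[j(e)-j(\tfrac12)\big]+(1-c)\Big(a+\frac{a^2}{2N}\Big)+MI_0^2. \tag{S6}
$$

Equation (S2) gives $B_c\ge-h\epsilon$. Put $\mathcal C_\delta=\{\lambda\le\delta\}\subset D$. We claim that this set is compact in $D$ for large $M$ and small $\delta$.

For libration, $\lambda\ge MI_0^2-(N+1)/2$. A large $M$ keeps $e$ close to $1/2$, and the term $a+a^2/2N$ bounds $a$.

For rotation, $j'(e)=(2\pi)^{-1}\int_0^{2\pi}d\phi/u>1$ on $2\sigma<e<1/2$, since $u<1$ there. Thus $e-j(e)$ is strictly decreasing on this interval. It also tends to infinity as $e\to\infty$. This confines $e$ to a compact subset of $(2\sigma,\infty)$, and the bound on $I_0$ then confines $a$. The claim follows.

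For rotation we need more detail. On $\mathcal C_0$ we have $e\ge1/2$ and $|I_0|\le CM^{-1/2}$. Let $u_\pm(e)$ be the largest and smallest velocities on an orbit. Because $u_\pm'=1/u_\pm$ and $1/u_+\le j'\le1/u_-$, the function $u_+-j$ is nonincreasing and $u_--j$ is nondecreasing. At $e=1/2$, $u_+=1$ and $u_-=u_*\equiv\sqrt{1-4\sigma}$. Now

$$
p=[u-j(e)]-[1-j(\tfrac12)]+I_0,
$$

so $u_*-1\le p-I_0\le0$. Choosing $M$ so that $|I_0|\le u_*/4$, we obtain

$$
u\ge u_*,\qquad |p|\le1-\tfrac34u_*\qquad\text{on }\mathcal C_0. \tag{S7}
$$

The sets $\mathcal C_\delta$ decrease to $\mathcal C_0$ as $\delta\to0$. Fix a small $\delta\le1/3$ such that $\mathcal C_{3\delta}$ is compact.

*The Lyapunov operator.* Write $L=K+\sum_{r\ge0}\epsilon^r\ell_r$ and fix an order $n$. The coefficients $\ell_0,\dots,\ell_n$ involve only $a_0,\dots,a_d$ for some $d$. Define

$$
\Lambda=K+{\rm Op}\Big(\chi_0\ell_0+\chi_0\chi_1\sum_{r=1}^n\epsilon^r\ell_r\Big). \tag{S8}
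$$

Here $0\le\chi_0\le1$ is smooth, compactly supported in $D$, and equal to one on $\mathcal C_{3\delta}$. The smooth compactly supported cutoff $\chi_1(a_1,\dots,a_d)$ equals one when all $|a_l|\le2R$.

For small $\epsilon$, we have two lower bounds:

$$
\Lambda\ge\tfrac12a_l^2-C_0,\qquad \Lambda\ge{\rm Op}(\tilde\lambda)-C\epsilon. \tag{S9}
$$

The first follows from Eq. (S2), with $C_0$ independent of $R$. We choose $R>1$ with $(R-1)^2/2\ge C_0+1$.

For the second, use $K+\chi_0\ell_0=B_c+\chi_0\lambda+(1-\chi_0)(K-B_c)$. The quantity $K-B_c\ge1$ is a function of the commuting operators $p$ and $a$. Truncating it at large $|p|+|a|$, away from the support of $\chi_0$, can only lower the operator. This gives a symbol $\tilde\lambda\in S$ with $\tilde\lambda\ge\min(\lambda,1)$ on $D$ and $\tilde\lambda\ge1$ elsewhere.

Let $\Pi$ be the spectral projection of $\Lambda$ onto $(-\infty,\delta]$. Note that $\|K\Pi\|\le C$. Put $\mathcal G=\mathcal C_{2\delta}\times\{|a_l|\le R,\ 1\le l\le d\}$.

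**Lemma 3.** *If $f\in S$ vanishes on a fixed neighborhood of $\mathcal G$, then $\|K\,{\rm Op}(f)\Pi\|=O(\epsilon^r)$ for every $r$.*

*Proof.* By a partition of unity, we may assume that $f$ is supported outside $\mathcal C_{2\delta}$, or in $|a_l|\ge R$ for one $l$. Choose $0\le g\in S$ with support disjoint from that of $f$. In the first case, take $g$ large on $\mathcal C_{3\delta/2}$. In the second, take $g=g(a_l)$ large on $|a_l|\le R-1$. By Eq. (S9) and the Gårding inequality, $\Lambda'=\Lambda+{\rm Op}(g)\ge5\delta/4$.

The operator $X={\rm Op}(f)\Pi$ satisfies

$$
\Lambda'X-X\Lambda=Y,\qquad Y=[\Lambda,{\rm Op}(f)]\Pi+{\rm Op}(g){\rm Op}(f)\Pi.
$$

It follows that

$$
X=\int_0^\infty e^{-s\Lambda'}Ye^{s\Lambda}\Pi\,ds. \tag{S10}
$$

Hence $\|X\|\le4\|Y\|/\delta$, and the preceding equation then gives $\|KX\|\le C\|Y\|$.

The product ${\rm Op}(g){\rm Op}(f)$ is smaller than every power of $\epsilon$, because the supports are disjoint. Up to a remainder of arbitrarily high order, the commutator is a finite sum of terms $h\,w\,{\rm Op}(f_w)$. Here $w\in\{1,p,a_l\}$, and each $f_w\in S$ is supported in the support of $f$.

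The claim holds for $r=0$, as one sees by commuting $K$ to the right. If it holds at order $r$ for all symbols with this support, then $\|Y\|=O(\epsilon^{r+1})$. Induction completes the proof. ∎

*Approximate conservation.* The symbol of $(i/h)[H,\Lambda]$ is a finite sum of symbols in $S$ multiplied by polynomials of degree at most two in $p$ and the $a_l$. Expand it in $\epsilon$. Where $\chi_0=\chi_1=1$, all terms through order $n$ vanish, because $[H,L]_\star=0$. These terms are thus supported away from $\mathcal G$, and Lemma 3 applies to them. The remainder is controlled by $\|K\Pi\|\le C$. Therefore

$$
\|[H,\Lambda]\Pi\|\le Ch\epsilon^{n+1}. \tag{S11}
$$

Choose $\zeta,\tilde\zeta\in C_c^\infty(-\delta,\delta)$ with values in $[0,1]$, such that $\zeta=1$ near zero and $\tilde\zeta\zeta=\zeta$. Set $Q=\zeta(\Lambda)$ and $\tilde Q=\tilde\zeta(\Lambda)$. Then

$$
[H,Q]=[H,Q]\tilde Q+Q[H,\tilde Q].
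$$

Duhamel's formula gives $\|[H,e^{is\Lambda}]\Pi\|\le|s|\,\|[H,\Lambda]\Pi\|$. Inserting the Fourier representations of $\zeta$ and $\tilde\zeta$, we bound the first term and the adjoint of the second. The result is $\|[H,Q]\|\le Ch\epsilon^{n+1}$.

Lemma 1 applies to $\Lambda$, so $\|(1-Q)\psi\|$ is smaller than every power of $\epsilon$. The vector $\varphi_t=(1-Q)\psi_t$ consequently obeys

$$
\|\varphi_t\|\le C(1+t)\epsilon^{n+1}.
$$

Also $\|H\varphi_t\|\le\|H\psi\|+\|HQ\|\le C$. Equation (S3) then gives $\|K^{1/2}\varphi_t\|^2\le CN^2\|\varphi_t\|$.

Take $n=5k$ and $N,t\le\epsilon^{-k}$, and split $\psi_t=Q\psi_t+\varphi_t$. For every fixed $f(\phi,p,a)\in S$ vanishing near $\mathcal C_{2\delta}$, Lemma 3 yields

$$
\|K^{1/2}\psi_t\|\le C,\qquad \|w\,{\rm Op}(f)\psi_t\|\le C\epsilon^k\quad(w=1,p,a). \tag{S12}
$$

*Proof of Theorem 1(b).* Apply Eq. (S12) to smooth cutoffs $f(u)$ and $f(p)$ that vanish near the ranges in Eq. (S7), with $\delta$ small enough. We obtain

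$$
{\rm Prob}(u<u_*/2)\le C\epsilon^k,\qquad \|p\psi_t\|\le1-u_*/2.
$$

Since $hn_0=N+1$, this proves Eq. (5).

Let $\Xi=(N+1)^{-1/2}\sum_ny_n/\nu_n$. The Heisenberg equation $\dot y_n=-\nu_n(x_n-p/\sqrt{N+1})$ gives the exact identity

$$
\frac{d}{dt}(\phi-\Xi)=1+\frac{p}{N+1}.
$$

Equations (S2) and (S12) give $\|\Xi\psi_t\|\le C\sqrt N/\epsilon$. Integrating in time,

$$
\|\phi(t)-t\|_\psi\le\frac{1-u_*/2}{N+1}\,t+C\frac{\sqrt N}{\epsilon}. \tag{S13}
$$

In these units $t_{\rm rec}=2\pi N/\epsilon$, so Eq. (6) follows. ∎

For libration, choose a compactly supported smooth $\vartheta(\phi)$ equal to $\phi$ on $[-\pi,\pi]$. The time derivative of $\phi-\vartheta(\phi)$ is ${\rm Op}[(1-\vartheta')u]$. By Eq. (S12), its norm on $\psi_t$ is $O(\epsilon^k)$. Thus, at fixed $N$,

$$
\|\phi(t)\|_\psi\le C\qquad(t\le\epsilon^{-k}). \tag{S14}
$$

## IV. Localized phase for many bath modes

We now prove Theorem 1(a), where $\sigma>1/4$ and $N$ may grow.

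*Moving frame.* Conjugation by $U=e^{i\phi(a-1)/h}$ maps $u$ to $p$ and $y_n$ to $y_n+\nu_n\phi/\sqrt{N+1}$. Put $B_\phi=U^\dagger BU$, which commutes with $\phi$ and satisfies $B_\phi\ge-h\epsilon$.

Next displace the bath along the classical solution $(X_n,Y_n)$ of the Hamiltonian $a+B$ with zero initial data. With $A(t)=\sum_nX_n/\sqrt{N+1}$, this solution obeys

$$
\dot X_n=\nu_nY_n,\qquad \ddot X_n=-\nu_n^2\Big(X_n+\frac{1-A}{\sqrt{N+1}}\Big).
$$

Neither transformation affects $\phi$. Up to a scalar, the Hamiltonian becomes

$$
H_1(t)=\tfrac12p^2+V(\phi)+\dot A(t)\,\phi+B_\phi. \tag{S15}
$$

*Variation of the tilt.* The Laplace transform of $\gamma=-\ddot A$ is

$$
\hat\gamma(z)=(N+1)\Big[\sum_{n=0}^N\frac{z}{z^2+\nu_n^2}\Big]^{-1}-z,\qquad \nu_0=0.
$$

This rational function vanishes at infinity. Its poles are $z=\pm i\nu_1\mu_l$, where $\mu_l\in(l-1,l)$, $1\le l\le N$, are the positive zeros of

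$$
F(\mu)=\sum_{n=0}^N\frac{2\mu}{\mu^2-n^2}=\pi\cot\pi\mu+\rho(\mu),\qquad 
\rho(\mu)=\frac1\mu+\sum_{n>N}\frac{2\mu}{n^2-\mu^2}.
$$

Since $\rho>0$, we have $\mu_l=l-\frac12+\pi^{-1}\arctan[\rho(\mu_l)/\pi]$. At a zero, $-F'=\pi^2+\rho^2-\rho'$. Summing residues, with $\tau=\nu_1t$,

$$
\gamma(t)=4(N+1)\nu_1^2\,{\rm Re}\sum_{l=1}^Nd_l\,e^{il\tau},\qquad 
d_l=\frac{e^{i(\mu_l-l)\tau}}{\pi^2+\rho(\mu_l)^2-\rho'(\mu_l)}. \tag{S16}
$$

On $[1/2,N]$, $\rho$ is convex and $|\rho'|\le4$. Thus $\rho'$ is monotone and $\rho$ has at most two monotone pieces. Both $\arctan(\rho/\pi)$ and $(\pi^2+\rho^2-\rho')^{-1}$ then have total variation bounded independently of $N$. The sequence $d_l$ is therefore bounded and has total variation at most $C(1+\tau)$. Summation by parts gives

$$
|\gamma(t)|\le CN\nu_1^2(1+\tau)\min\{N,|\sin(\tau/2)|^{-1}\}.
$$

Using $N\nu_1=\epsilon$ and $\dot A(0)=0$, we find

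$$
|\dot A(t)|\le\int_0^t|\gamma(s)|\,ds\le\eta\equiv C(1+t/t_{\rm rec})^2\epsilon\ln(N+1). \tag{S17}
$$

*Tunneling.* Choose $\delta>0$ and $\phi_1\in(0,\pi)$ with $V(\phi_1)=\frac12+5\delta<2\sigma$. We may assume $\pi\eta+h\epsilon\le\delta$, since otherwise Eq. (4) holds after enlarging $C$. In particular, $t$ is bounded by a power of $1/\epsilon$.

Define $H_2(t)$ from Eq. (S15) by freezing the potential $V+\dot A\phi$ at its boundary values for $|\phi|\ge\pi$. Let $\Pi_t$ project onto $H_2(t)\le\frac12+\delta$. The operator $H_3=H_2+2\sigma\mathbf 1_{|\phi|\le\phi_1}$ satisfies $H_3\ge\frac12+4\delta$.

Introduce the Agmon weight [15] $\Gamma=\exp[\sqrt{2\delta}\,(|\phi|-\phi_1)_+/h]$, approximated first by bounded smooth weights. Conjugation by $\Gamma$ lowers the real part of $p^2/2$ by at most $\delta$, so ${\rm Re}\,\Gamma H_3\Gamma^{-1}\ge\frac12+3\delta$. Moreover,

$$
(\Gamma H_3\Gamma^{-1})\,\Gamma\Pi_t-\Gamma\Pi_tH_2=2\sigma\mathbf 1_{|\phi|\le\phi_1}\Pi_t.
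$$

Solving this as in Eq. (S10) gives $\|\Gamma\Pi_t\|\le\sigma/\delta$. Hence, for some $b>0$,

$$
\big\|(1+|\phi|)\mathbf 1_{|\phi|\ge\pi}\Pi_t\big\|\le Ce^{-b/h}. \tag{S18}
$$

Let $Q_t=\zeta(H_2(t)-\frac12)$, where $\zeta\in C_c^\infty(-\delta,\delta)$ takes values in $[0,1]$ and equals one near zero. We use three estimates.

1. The Fourier representation of $\zeta$ gives $\|\partial_tQ_t\|\le C\|\partial_tH_2\|\le C|\gamma(t)|$.
2. The difference $H_1-H_2$ is supported in $|\phi|\ge\pi$ and bounded by $C(1+|\phi|)$. Equation (S18) therefore gives $\|[H_1,Q_t]\|\le Ce^{-b/h}$.
3. Equation (S4) gives $\|(H_2(0)-\frac12)U^\dagger\psi\|=O(\sqrt\epsilon)$, so $\langle Q_0\rangle\ge1-C\epsilon$.

Integrating $d\langle Q_t\rangle/dt$ and using Eq. (S17), we obtain $\langle Q_t\rangle\ge1-C\eta$. Finally, Eq. (S18) implies $\langle Q_t\rangle\le{\rm Prob}(|\phi|\le\pi)+Ce^{-b/h}$. This proves Eq. (4). ∎

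## V. Passage to infinite time

Fix $N$. The Bloch decomposition in $\phi$ turns $H$ into a family of operators on the circle,

$$
H(q)=H(0)+hq\,u|_{q=0}+\tfrac12h^2q^2,\qquad 0\le q<1,
$$

with $\partial_qH(q)=hu$. By Eq. (S3), each has compact resolvent. The family is analytic and self-adjoint on a common domain, so its eigenvalues and eigenvectors can be chosen analytic in $q$ [16]. The ordered eigenvalues $E_1(q)\le E_2(q)\le\cdots$ are piecewise analytic and have period one.

*Sum rule.* Let $\Sigma_m=\sum_{l\le m}E_l$. Away from level crossings, second-order perturbation theory gives

$$
\Sigma_m''=h^2\Big(m-2\sum_{l\le m<l'}\frac{|u_{ll'}|^2}{E_{l'}-E_l}\Big).
$$

Here and below, pairs of equal energy are omitted.

By the variational principle, $\Sigma_m-mh^2q^2/2$ is an infimum of affine functions, so it is concave. Every jump of $\Sigma_m'$ is therefore downward. Periodicity then implies that the integral of the pointwise derivative $\Sigma_m''$ over one period is nonnegative. Thus

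$$
\int_0^1dq\sum_{l\le m<l'}\frac{|u_{ll'}|^2}{E_{l'}-E_l}\le\frac m2. \tag{S19}
$$

*Convergence rate.* Let $\bar u_t=[\phi(t)-\phi(0)]/t$ be the time average of $u$. Let $\bar u_\infty$ be the part of $u$ that is diagonal in energy in each fiber. Since $|(e^{ix}-1)/x|^2\le2/|x|$,

$$
|(\bar u_t-\bar u_\infty)_{ll'}|^2\le\frac{2h}{t}\,\frac{|u_{ll'}|^2}{|E_{l'}-E_l|}.
$$

Let $P_m(q)$ project onto the lowest $m$ bands. Bound the operator norm by the Hilbert-Schmidt norm and apply Eq. (S19) for $1,\dots,m$. This gives

$$
\int_0^1\|(\bar u_t-\bar u_\infty)P_m\|^2\,dq\le\frac{4h}{t}\sum_{l=1}^m\frac l2=\frac{h\,m(m+1)}{t}. \tag{S20}
$$

For our Gaussian packet, the fiber norms obey $\|\psi(q)\|^2\le\sum_{l\in\mathbb Z}e^{-\pi^2l^2/h}\le2$. Equation (S3) also gives

$$
\|\bar u_t\varphi\|\le C\|(H+C)^{1/2}\varphi\|\qquad(0<t\le\infty) \tag{S21}
$$

for every finite-energy vector $\varphi$. Applying Eq. (S20) to the lowest $m$ bands and Eq. (S21) to the rest, then sending $t\to\infty$ and $m\to\infty$, shows that $\bar u_t\psi\to\bar u_\infty\psi$. In particular, $\bar v$ exists.

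For a quantitative bound, split $\psi$ at $H=1$. By Lemma 1 and Eq. (S21), the part above this energy contributes less than any power of $\epsilon$. By Eq. (S3) and the min-max principle, the number of eigenvalues of $H(q)$ below $1$ is at most the number of eigenvalues of $K$ below a constant. The momentum $p$ has spacing $h$ and the oscillator levels have spacing at least $h\epsilon/N$. This number is therefore at most $C\epsilon^{-2N-1}$. Equation (S20) now yields

$$
\|\bar u_t-\bar u_{t_1}\|_\psi\le C\epsilon^{k+1}\qquad\text{for all }t\ge t_1\equiv\epsilon^{-4N-2k-4}. \tag{S22}
$$

*Proof of Theorem 2.* Use Sec. III with $k$ replaced by $4N+2k+4$. Equations (S13) and (S14) prove the theorem for $t\le t_1$.

For $t\ge t_1$ and $v_0>v_{\rm c}$, Eqs. (S13) and (S22) give

$$
\|\bar u_t-1\|_\psi\le\frac{1-u_*/2}{N+1}+\frac{C}{\epsilon t_1}+C\epsilon^{k+1}\le\frac1{N+1}
$$

when $\epsilon$ is small. For $t\ge t_1$ and $v_0<v_{\rm c}$, Eqs. (S14) and (S22) give

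$$
\|\bar u_t\|_\psi\le\frac{C}{t_1}+C\epsilon^{k+1}\le\epsilon^k.
$$

Since $\phi(t)=\phi(0)+t\bar u_t$, both statements follow. ∎
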